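\documentclass[11pt]{extarticle}

\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst,microtype}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}

\title{An elementary proof of Frankl's diversity theorem for permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Inozemtsev and Kupavskii extended Frankl's diversity theorem to intersecting families of permutations of $\{1,\ldots,n\}$, for large $n$. Their proof rests on spread approximations, estimates for permanents and the maximum diversity theorem of Wang and Xiao. In this note, we give a short proof of their result, equality cases included, that needs none of these tools. It uses one switching and one branching argument, and is self-contained.
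\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$, and let $\binom{[n]}{m}$ be the collection of $m$-subsets of $[n]$. A family of sets is {\it intersecting} if no two of its members are disjoint. The {\it degree} of an element is the number of members containing it. The {\it diversity} of a family $\FF$ is $\gamma(\FF)=|\FF|-\Delta(\FF)$, where $\Delta(\FF)$ is the largest degree.

For $n>2m$, the largest intersecting families in $\binom{[n]}{m}$ were found by Erd\H os, Ko and Rado~\cite{EKR}, and the largest ones of positive diversity by Hilton and Milner~\cite{HM}. The next theorem shows how the bound continues to drop as the diversity grows. It goes back to Frankl, who stated it in terms of the largest degree.

\begin{thm}[Frankl \cite{Fr}; Kupavskii and Zakharov \cite{KZ18}]\label{thmsets}
Suppose that $n>2m$ and $3\le k\le m$. Every intersecting $\FF\subset\binom{[n]}{m}$ with $\gamma(\FF)\ge\binom{n-k-1}{m-k}$ satisfies
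$$|\FF|\le \binom{n-1}{m-1}-\binom{n-k-1}{m-1}+\binom{n-k-1}{m-k}.$$
\end{thm}

We turn to the set $\Sigma_n$ of permutations of $[n]$. A permutation $\sigma$ is regarded as the set of {\it cells} $(i,\sigma(i))$ of the board $[n]^2$, so the notions above apply to subfamilies of $\Sigma_n$. Two families are {\it isomorphic} if one is obtained from the other by permuting the rows and the columns of the board. Deza and Frankl~\cite{DF} showed that an intersecting family in $\Sigma_n$ has at most $(n-1)!$ members. The extremal families were determined by Cameron and Ku~\cite{CK} and by Larose and Malvenuto~\cite{LM}, and Ellis~\cite{El} obtained the analogue of the Hilton--Milner theorem for large $n$.

The counterpart of Theorem~\ref{thmsets} involves the following families. For $2\le k\le n$ put
$$\HH_k=\{\sigma\in\Sigma_n:\ \sigma(1)\ne1,\ \sigma(i)=i\text{ for all }i>k\},$$
so that $|\HH_k|=k!-(k-1)!$. For $k\le n-2$, let $\NN(\HH_k)$ consist of the permutations that fix $1$ and intersect all members of $\HH_k$, and let
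$$\EE_k=\HH_k\cup\NN(\HH_k).$$
As usual, $d_n$ is the number of derangements of $[n]$. The purpose of this note is to give a simple proof of the following result.

\begin{thm}[Inozemtsev and Kupavskii \cite{IK}]\label{main}
There is $n_0$ such that the following holds for all integers $n\ge n_0$ and $2\le k\le n-3$. If $\FF\subset\Sigma_n$ is intersecting and $\gamma(\FF)\ge k!-(k-1)!$, then
$$|\FF|\le|\EE_k|=(n-1)!-\sum_{i=0}^{k-1}\binom{k-1}{i}d_{n-1-i}+k!-(k-1)!.$$
If equality holds, then $\FF$ is isomorphic to $\EE_k$, or $k=n-3$ and $\FF$ is isomorphic to $\EE_{n-2}$.
\end{thm}

Section~\ref{sec2} contains the switching argument and the facts about $|\EE_k|$ that we need. Theorem~\ref{main} is proved in Section~\ref{sec3}.

A neighbouring problem is to maximize the diversity itself. Wang and Xiao~\cite{WX} showed that $\gamma(\FF)\le(n-2)!-(n-3)!$ for intersecting $\FF\subset\Sigma_n$ and $n\ge500$. Extensions to $t$-intersecting families are due to Cao, Ge, Wang, Wang and Zhao~\cite{CGWWZ} and to Wen and Lv~\cite{WL}. All these works use the spread approximation method of Kupavskii and Zakharov~\cite{KZ24}, which is built on the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}.

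The proof in~\cite{IK} uses the Wang--Xiao theorem, a spread approximation of two families at once, a theorem on minimal permanents, and asymptotic formulas for the m\'enage numbers and for $|\EE_k|$. Our proof quotes no earlier result. Its main point is Lemma~\ref{lemcover}: if a family has no hitting set of size less than $10\ln n$, then almost no permutation intersects all of its members. This lets us replace the diversity part of $\FF$ by a single partial permutation, after which crude counting is enough.

Several ideas are borrowed. From~\cite{IK} we keep the computation of $|\EE_k|$ and the plan of Case~1, namely to look at the common cells of the diversity part and to gain a constant times $(n-2)!$ from each cell that is not common. The switching in Lemma~\ref{lemswitch} is standard (see, e.g.,~\cite{ES}). Lemma~\ref{lemcover} is a version of the branching argument of Erd\H os and Lov\'asz~\cite{EL} in which the branches are kept disjoint. The choice of a maximal set in Lemma~\ref{lemkernel} is the first step of the method of~\cite{KZ24}. The closest statement to that lemma that we know of is obtained by Li, Yang and Zhang~\cite[proof of Lemma~3.1]{LYZ} with a martingale. There each cell costs a factor $n^{4/5}$ in place of our $O(\log n)$, which would be too much here. Finally, the reduction to a triangle in Case~2 is the usual last step in maximum diversity problems, cf.~\cite{WX,CGWWZ}.

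\section{The family $\EE_k$}\label{sec2}

We write $\Sigma$ for $\Sigma_n$. A {\it partial permutation} is a set of cells, possibly empty, no two of which share a row or a column. For a family $\FF$ and sets $X,Y$ of cells, put
\begin{align*}
\FF[X]&=\{F\in\FF: X\subset F\}, & \FF(X)&=\{F\setminus X: F\in\FF[X]\},\\
\FF[\overline Y]&=\{F\in\FF: F\cap Y=\emptyset\}, & \FF[X,\overline Y]&=\FF[X]\cap\FF[\overline Y].
\end{align*}
Braces around single cells are omitted. Let $\alpha_{i,j}=\{(i,i),\ldots,(j,j)\}$, which is empty for $i>j$. From now on $n$ is sufficiently large, all $o(\cdot)$ terms are uniform in $k$ and $\FF$, and
$$s=\lceil10\ln n\rceil.$$

Our first lemma says that forbidding one more partial permutation costs at most a factor of~$3$.

\begin{lem}\label{lemswitch}
Let $I$ be a partial permutation with $|I|\le s$, let $Y$ be a union of at most $s$ partial permutations, and let $\sigma$ be a partial permutation disjoint from $I$. Then
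$$|\Sigma[I,\overline{Y\cup\sigma}]|\ge\tfrac13\,|\Sigma[I,\overline Y]|.$$
\end{lem}

\begin{proof}
We forbid the cells of $\sigma$ one at a time. Let $Y\subset Z\subset Y\cup\sigma$ and $x=(a,b)\in\sigma$. Note that $x\notin I$, and that $Z$ has at most $s+1$ cells in each row and column.

Take $\pi\in\Sigma[I,\overline Z]$ containing $x$. For $a'\ne a$, let $\pi'$ be obtained from $\pi$ by exchanging its values at $a$ and $a'$. Then $\pi'\in\Sigma[I,\overline{Z\cup x}]$ unless
$$(a',\pi(a'))\in I,\qquad (a,\pi(a'))\in Z\qquad\text{or}\qquad(a',b)\in Z.$$
This leaves at least $r=n-3s-3$ choices of $a'$. Moreover, $\pi'$ determines $a'=(\pi')^{-1}(b)$, and hence~$\pi$. So there are at most $|\Sigma[I,\overline{Z\cup x}]|/r$ such permutations $\pi$, that is,
$$|\Sigma[I,\overline Z]|\le(1+1/r)\,|\Sigma[I,\overline{Z\cup x}]|.$$
There are at most $n$ steps, and $(1+1/r)^n\le e^{n/r}\le3$.
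\end{proof}

Two applications of the lemma show that, for any partial permutations $I,\sigma,\rho$,
\begin{equation}\label{eqtwo}
|\Sigma[I,\overline{\sigma\cup\rho}]|\ge\tfrac19(n-2)!\qquad\text{if }|I|=2\text{ and }I\cap(\sigma\cup\rho)=\emptyset.
\end{equation}
For a partial permutation $X\subset[2,n]^2$ of size $j$, put $D_j=|\Sigma[(1,1),\overline X]|$. By symmetry this depends only on $j$. If $x\in X$, then $D_{j-1}-D_j$ counts the permutations that contain $(1,1)$ and $x$ and avoid $X\setminus x$. Hence
\begin{equation}\label{eqstep}
\tfrac19(n-2)!\le D_{j-1}-D_j\le(n-2)!\qquad\text{for }1\le j\le n-1.
\end{equation}

\begin{lem}\label{lemsizes}
For $2\le k\le n-2$ we have
\begin{equation}\label{eqsize}
|\EE_k|=(n-1)!-D_{n-k}+k!-(k-1)!\qquad\text{and}\qquad D_{n-k}=\sum_{i=0}^{k-1}\binom{k-1}{i}d_{n-1-i}.
\end{equation}
The family $\EE_{n-2}$ consists of the permutations that contain at least two of the cells $(1,1)$, $(n-1,n-1)$, $(n,n)$, and
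\begin{equation}\label{eqmono}
|\EE_2|>|\EE_3|>\dots>|\EE_{n-3}|=|\EE_{n-2}|.
\end{equation}
\end{lem}

\begin{proof}
Let $\pi$ fix $1$. If $\pi$ intersects $\alpha_{k+1,n}$, then $\pi\in\NN(\HH_k)$. If it does not, extend $\pi\cap[k]^2$ to a permutation of $[k]$ and compose the latter with a $k$-cycle. Together with $\alpha_{k+1,n}$, this gives a member of $\HH_k$ disjoint from $\pi$. Thus
$$\NN(\HH_k)=\Sigma[(1,1)]\setminus\Sigma[(1,1),\overline{\alpha_{k+1,n}}],$$
which yields the first formula in \eqref{eqsize} and the description of $\EE_{n-2}$. For the second formula, sort the members of $\Sigma[(1,1),\overline{\alpha_{k+1,n}}]$ by their number $i$ of fixed points in $[2,k]$.

For $k\le n-4$, \eqref{eqstep} and \eqref{eqsize} give $|\EE_k|-|\EE_{k+1}|\ge\frac19(n-2)!-(n-3)!>0$. Lastly, by inclusion--exclusion,
$$|\EE_{n-3}|=\big(3(n-2)!-3(n-3)!+(n-4)!\big)+(n-3)!-(n-4)!=3(n-2)!-2(n-3)!=|\EE_{n-2}|.\qedhere$$
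\end{proof}

The bound in Theorem~\ref{main} is attained. Indeed, for $k\le n-3$ the family $\EE_k$ is intersecting, the cell $(1,1)$ has degree at least $3(n-2)!-3(n-3)!$ in it, and any other cell has degree at most $(n-2)!+(n-3)!$. So $\gamma(\EE_k)=k!-(k-1)!$.

\section{Proof of Theorem \ref{main}}\label{sec3}

A {\it hitting set} of a family is a set that intersects each of its members. The following two lemmas take the place of the spread lemma and of spread approximation.

\begin{lem}\label{lemcover}
Let $\GG$ be a family of partial permutations with no hitting set of size less than $s$. Then at most $(n-3)!$ permutations intersect all members of $\GG$.
\end{lem}

\begin{proof}
Call $\Sigma[I,\overline Y]$ a {\it block of level $j$} if $I$ is a partial permutation of size $j$ and $Y$ is a union of at most $j$ partial permutations. We show by induction on $j\le s$ that the permutations in question can be covered by blocks of level $j$ of total size at most $(2/3)^jn!$. This suffices, as $(2/3)^s\le n^{-4}$.

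For $j=0$ take the block $\Sigma$. Now consider a block $\Sigma[I,\overline Y]$ of level $j<s$. Since $I$ is not a hitting set, some $\sigma=\{x_1,\ldots,x_p\}\in\GG$ is disjoint from $I$. We only need to cover those members of the block that intersect $\sigma$. By Lemma~\ref{lemswitch}, they make up at most $2/3$ of it. According to the first cell of $\sigma$ that they contain, they split into the disjoint families
$$\Sigma\big[I\cup x_i,\ \overline{Y\cup\{x_1,\ldots,x_{i-1}\}}\big],\qquad 1\le i\le p.$$
Each of these is either empty or a block of level $j+1$, which completes the induction.
\end{proof}

\begin{lem}\label{lemkernel}
Let $\GG$ be a non-empty family of partial permutations, all of which contain a set $C$. Then there is a partial permutation $X\supset C$ such that
\begin{equation}\label{eqdense}
|\GG[X]|\ge s^{-|X\setminus C|}|\GG|,
\end{equation}
and at most $(n-3)!$ permutations intersect all members of $\GG$ but avoid $X$.
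\end{lem}

\begin{proof}
The set $C$ satisfies \eqref{eqdense}. Let $X\supset C$ be an inclusion-maximal set that does so. It is a partial permutation, because $\GG[X]\ne\emptyset$. By maximality, every cell has degree less than $|\GG(X)|/s$ in $\GG(X)$, so $\GG(X)$ has no hitting set of size less than $s$. A permutation that intersects all members of $\GG$ and avoids $X$ must intersect all members of $\GG(X)$. Now apply Lemma~\ref{lemcover}.
\end{proof}

To bound $|X|$ we will use that, for integers $1\le u\le b$,
\begin{equation}\label{eqfact}
\frac{b!}{(b-u)!}\ge(b!)^{u/b}\ge\Big(\frac b3\Big)^u.
\end{equation}

Let $\FF$ and $k$ be as in the theorem, and write $\gamma=\gamma(\FF)$. There are two cases.

\subsection{Case 1. $\gamma<(n-2)!/100$}

We may assume that $(1,1)$ is a cell of the largest degree. Put
$$\FF_\Delta=\FF[(1,1)],\qquad \GG=\{\sigma\cap[2,n]^2:\ \sigma\in\FF\setminus\FF_\Delta\}.$$
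Each $\sigma\in\FF\setminus\FF_\Delta$ loses exactly two cells here and is determined by the remaining ones, so $|\GG|=\gamma>0$. Every member of $\FF_\Delta$ intersects every member of $\GG$.

Let $C$ be the intersection of all members of $\GG$, and write $|C|=n-t$, where $2\le t\le n$. Permuting the rows and columns in $[2,n]$, we may assume that $C=\alpha_{t+1,n}$. Then $\FF\setminus\FF_\Delta\subset\HH_t$, and $\gamma\ge|\HH_k|$ forces $t\ge k$. If $t=k$, then $\FF\setminus\FF_\Delta=\HH_k$. Hence $\FF\subset\EE_k$, and we are done.

So let $t>k$. We will show that $|\FF|<|\EE_k|$. Put $m=n-k$, so that $|C|<m$. For each cell $x\notin C$, fix a member $\rho_x\in\GG$ with $x\notin\rho_x$.

\begin{lem}\label{lemX}
There is a partial permutation $X$ with $C\subset X\subset[2,n]^2$ such that
$$|\FF_\Delta[\overline X]|=o\big((n-2)!\big)\qquad\text{and}\qquad |X|\le m+\tfrac1{10}|X\setminus C|.$$
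\end{lem}

\begin{proof}
Apply Lemma~\ref{lemkernel} to $\GG$ and $C$. The resulting set $X$ lies in $[2,n]^2$, and $|\FF_\Delta[\overline X]|\le(n-3)!$. Put $\ell=|X\setminus C|$ and $u=|X|-m=k-t+\ell$. If $u\le\ell/10$, then $X$ is as required.

Suppose that $u>\ell/10$. We show that $C$ itself works. As $n-|X|=k-u$, we have $1\le u\le k$ and $|\GG[X]|\le(k-u)!$. By \eqref{eqdense},
$$k!/2\le|\GG|\le s^{\ell}(k-u)!\le s^{10u}(k-u)!.$$
Now \eqref{eqfact} gives $(k/3)^u\le2s^{10u}$, and so $k\le6s^{10}$. Therefore
$$t=k+\ell-u<k+9u\le10k\le60s^{10}.$$
Fix $\sigma\in\GG$. A member of $\FF_\Delta[\overline C]$ contains $(1,1)$, a cell $x\in\sigma\setminus C$ and a cell $y\in\rho_x\setminus C$. These three cells are distinct, and there are at most $t^2$ choices for $x$ and $y$. Thus $|\FF_\Delta[\overline C]|\le t^2(n-3)!=o((n-2)!)$. Since $|C|<m$, we may take $C$ in place of $X$.
\end{proof}

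Take $X$ from Lemma~\ref{lemX} and put $\ell=|X\setminus C|$. Consider the following subfamilies of $\Sigma[(1,1)]$:
$$\Sigma[(1,1),\overline X]\qquad\text{and}\qquad\Sigma\big[\{(1,1),x\},\ \overline{(X\setminus x)\cup\rho_x}\big]\quad\text{for }x\in X\setminus C.$$
They are pairwise disjoint, since members of different families have different intersections with $X$. The first has $D_{|X|}$ members, of which only $o((n-2)!)$ belong to $\FF_\Delta$. Each of the other $\ell$ families has at least $\frac19(n-2)!$ members by \eqref{eqtwo}. None of these belongs to $\FF_\Delta$, because they avoid $\rho_x$. Consequently,
\begin{equation}\label{eqloss}
(n-1)!-|\FF_\Delta|\ge D_{|X|}+\tfrac{\ell}{9}(n-2)!-o\big((n-2)!\big).
\end{equation}
We compare $D_{|X|}$ with $D_m$ by means of \eqref{eqstep}. If $|X|<m$, then $D_{|X|}\ge D_m+\frac19(n-2)!$. If $|X|\ge m$, then $\ell\ge1$ because $|C|<m$, and
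$$D_{|X|}\ge D_m-(|X|-m)(n-2)!\ge D_m-\tfrac{\ell}{10}(n-2)!.$$
Either way, the right-hand side of \eqref{eqloss} is at least $D_m+(\frac1{90}-o(1))(n-2)!$, which exceeds $D_m+\gamma$. By \eqref{eqsize},
$$|\FF|=|\FF_\Delta|+\gamma<(n-1)!-D_m<|\EE_k|.$$

\subsection{Case 2. $\gamma\ge(n-2)!/100$}

Call a partial permutation $X$ of size $2$ a {\it good pair} if
$$|\FF[X]|>3(n-3)!\qquad\text{and}\qquad|\FF[\overline X]|\le(n-3)!.$$

\begin{lem}\label{lemgood}
Any two good pairs intersect, and no cell belongs to all good pairs.
\end{lem}

\begin{proof}
If $X$ and $X'$ were disjoint good pairs, then at most $2(n-3)!$ members of $\FF[X']$ would intersect $X$, and at most $(n-3)!$ would avoid it. This contradicts $|\FF[X']|>3(n-3)!$.

Given a cell $x$, we find a good pair that does not contain it. The family $\GG=\FF[\overline x]$ has at least $\gamma$ members. Apply Lemma~\ref{lemkernel} to it with $C=\emptyset$. The resulting set $X$ does not contain $x$, and $|\FF[\overline X]|\le(n-3)!$ because $\FF$ is intersecting. As $\gamma>(n-3)!$, we must have $|X|\ge2$. If $|X|=2+u$ with $u\ge1$, then \eqref{eqdense} gives
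$$(n-2)!/100\le s^{2+u}(n-2-u)!\le s^{3u}(n-2-u)!.$$
By \eqref{eqfact} this implies $n-2\le300s^3$, which is false. Hence $|X|=2$ and $|\FF[X]|\ge\gamma/s^2>3(n-3)!$.
\end{proof}

Take a good pair $\{x,y\}$. A good pair without $x$ has the form $\{y,z\}$. A good pair without $y$ intersects both of these, so it is $\{x,z\}$. In particular, $\{x,y,z\}$ is a partial permutation. Let $\TT$ be the family of permutations that contain at least two of $x,y,z$. By Lemma~\ref{lemsizes}, it is isomorphic to $\EE_{n-2}$. A permutation outside $\TT$ avoids one of the three good pairs, and so
$$|\FF\setminus\TT|\le3(n-3)!.$$
Suppose that there is $\sigma\in\FF\setminus\TT$, and that it avoids, say, $\{x,y\}$. Then $\Sigma[\{x,y\},\overline\sigma]\subset\TT\setminus\FF$, and \eqref{eqtwo} yields
$$|\FF|\le|\TT|-\tfrac19(n-2)!+3(n-3)!<|\TT|.$$
If there is no such $\sigma$, then $\FF\subset\TT$. In both situations, \eqref{eqmono} gives $|\FF|\le|\TT|=|\EE_{n-3}|\le|\EE_k|$, and $|\FF|=|\EE_k|$ requires $\FF=\TT$ and $k=n-3$. Theorem~\ref{main} follows.\qed

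\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, {\it Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.

\bibitem{CK} P.\,J. Cameron and C.\,Y. Ku, {\it Intersecting families of permutations}, European J. Combin. 24 (2003), 881--890.

\bibitem{CGWWZ} Y. Cao, G. Ge, J. Wang, J. Wang and X. Zhao, {\it The maximum $t$-diversity of $t$-intersecting families of permutations}, arXiv:2609.12391.

\bibitem{DF} M. Deza and P. Frankl, {\it On the maximum number of permutations with given maximal or minimal distance}, J. Combin. Theory Ser. A 22 (1977), 352--360.

\bibitem{El} D. Ellis, {\it A proof of the Cameron--Ku conjecture}, J. London Math. Soc. 85 (2012), 165--190.

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, {\it Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{EL} P. Erd\H os and L. Lov\'asz, {\it Problems and results on $3$-chromatic hypergraphs and some related questions}, in: Infinite and Finite Sets, North-Holland, 1975, 609--627.

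\bibitem{ES} P. Erd\H os and J. Spencer, {\it Lopsided Lov\'asz local lemma and Latin transversals}, Discrete Appl. Math. 30 (1991), 151--154.

\bibitem{Fr} P. Frankl, {\it Erd\H os--Ko--Rado theorem with conditions on the maximal degree}, J. Combin. Theory Ser. A 46 (1987), 252--263.

\bibitem{HM} A.\,J.\,W. Hilton and E.\,C. Milner, {\it Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 18 (1967), 369--384.

\bibitem{IK} E. Inozemtsev and A. Kupavskii, {\it Frankl's diversity theorem for permutations}, arXiv:2602.11796.

\bibitem{KZ18} A. Kupavskii and D. Zakharov, {\it Regular bipartite graphs and intersecting families}, J. Combin. Theory Ser. A 155 (2018), 180--189.

\bibitem{KZ24} A. Kupavskii and D. Zakharov, {\it Spread approximations for forbidden intersections problems}, Adv. Math. 445 (2024), 109653.

\bibitem{LM} B. Larose and C. Malvenuto, {\it Stable sets of maximal size in Kneser-type graphs}, European J. Combin. 25 (2004), 657--673.

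\bibitem{LYZ} Z. Li, J. Yang and L. Zhang, {\it Extremal and typical structure of intersecting families of permutations}, arXiv:2612.21675.

\bibitem{WX} J. Wang and J. Xiao, {\it A note on the maximum diversity of intersecting families in the symmetric group}, preprint, 2025.

\bibitem{WL} J. Wen and B. Lv, {\it Sharp stability for cross $t$-intersecting families of permutations in the linear range}, arXiv:2609.14409.

\end{thebibliography}

\end{document}
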